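\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\cn}{\cdot\nabla}
\newcommand{\nc}{\nabla\cdot}

\begin{document}

\title[A short proof of long time existence]
{A short proof of long time existence for the\\ rapidly rotating shallow-water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Tadmor proved that smooth solutions of the two-dimensional rotating
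shallow-water equations live for a time of order $\ln(\delta^{-1})$ and stay near a
time-periodic flow, where $\delta$ is the Rossby number divided by the squared Froude
number. We give a short proof of their theorem, based on a symmetry. Half a turn of the
Coriolis rotation reverses the velocity, and reversing the velocity reverses time in the
non-rotating equations. As a result, the first Picard iterate of Duhamel's formula is
exactly periodic. It solves the equations up to an error $O(\delta)$, and an energy
estimate completes the proof. The pressureless dynamics is not used, and the hypothesis
of sub-critical initial data turns out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Smooth compressible flows tend to steepen into shocks, and a Coriolis force can delay
this. In the absence of pressure it can prevent breakdown altogether: Liu and Tadmor
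\cite{LT04} showed that data below a critical threshold then produce global,
time-periodic solutions. Cheng and Tadmor \cite{CT08} restored the pressure and proved
that, as long as rotation dominates, solutions remain smooth and nearly periodic for a
logarithmically long time. The purpose of this paper is to prove their theorem by a
shorter route.

The model is the rotating shallow-water (RSW) system for a height fluctuation $h$ and a
velocity $\vu$ on a fixed torus $\T^2$. In nondimensional form it reads
\begin{subequations}\label{RSW}
\begin{align}
\pt h+\vu\cn h+\Big(\frac1\sigma+h\Big)\nc\vu&=0,\\
\pt\vu+\vu\cn\vu+\frac1\sigma\nabla h-\frac1\tau J\vu&=0,
\qquad J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align}
\end{subequations}
Here $\sigma\le1$ is the Froude number and $\tau$ is the Rossby number. Rotation
dominates when
\[
\delta:=\frac{\tau}{\sigma^2}
\]
is small. Define the normalized height $p$ by $1+\frac12\sigma p=\sqrt{1+\sigma h}$.
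The main theorem of \cite[Theorem 4.1]{CT08} concerns sub-critical data
$(h_0,\vu_0)\in H^m$, $m>5$, away from vacuum. It asserts that there exists a
$2\pi\tau$-periodic flow $(h_2,\vu_2)$, with normalized height $p_2$, such that
\begin{equation}\label{CTbound}
\|p(t)-p_2(t)\|_{H^{m-3}}+\|\vu(t)-\vu_2(t)\|_{H^{m-3}}
\le\frac{e^{C_0t}\delta}{1-e^{C_0t}\delta}
\end{equation}
for as long as $e^{C_0t}\delta<1$. The constant $C_0$ is linear in
$\|(h_0,\vu_0)\|_{H^m}$, with a coefficient that may depend on the distance from vacuum
and on the $L^\infty$ norms of $h_0$ and $\nabla\vu_0$.

The only earlier proof we know is the original one. It starts from the global solution
of the nonlinear pressureless system given by \cite{LT04}, and propagates its Sobolev
regularity. It then shows, using particle paths and the vorticity equation, that
densities carried by this flow are periodic. A linearized mass equation is solved and
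estimated, the velocity is corrected by a splitting argument, and the resulting
approximate system is symmetrized and compared with \eqref{RSW}.

We solve no auxiliary partial differential equation. In Section \ref{sec:first} we take
as first approximation the inertial oscillation $(p_0,e^{tJ/\tau}\vu_0)$, and observe
that the terms it neglects, seen in the rotating variables, change sign every half
period. In Section \ref{sec:second} we insert this approximation once into Duhamel's
formula. Because of the sign change the result is periodic, and the correction has size
$\tau/\sigma$. The neglected terms carry a factor of at most $1/\sigma$, so the new
residual has size $\tau/\sigma^2=\delta$. In Section \ref{sec:long} a linear Gronwall
inequality yields our main result, Theorem \ref{thm:main}. It gives \eqref{CTbound},
with the same form of $C_0$, for all data away from vacuum, sub-critical or not, and
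with the smaller right-hand side
\[
\delta\,(e^{C_0t}-1).
\]
Our periodic flow is not the one constructed in \cite{CT08}; it is an explicit
polynomial in the data $(p_0,\vu_0)$ and their first derivatives. The appendix supplies
two details of the statement: that $C_0$ stays proportional to the norm of the data when
that norm is small, and that the depths stay positive. The same approximation serves for
the isentropic and ideal gas equations, as we show in Section \ref{sec:gas}.

The tools have a long history. Factoring out a fast linear group and adding an
oscillating corrector is the averaging method \cite{BM61}. It was developed for
hyperbolic systems by Schochet \cite{Sc94} and Gallagher \cite{Ga98}, and applied to
geophysical flows by Embid and Majda \cite{EM96}. Babin, Ilyin and Titi
\cite[\S2]{BIT11} explain the effect of rotation on the Burgers equation in these terms.
The absence of quadratic resonances among inertial oscillations is implicit in formal
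expansions such as \cite{YB97,HI13}, and the reversibility of the Euler equations is
classical. For systems with two independent fast scales, uniform bounds for
well-prepared data are proved in \cite{CJS18,DDM26}. On the plane, small RSW solutions
with zero relative vorticity are global \cite{CX11}. None of these results is used
below.

From \cite{CT08} we keep the variable $p$ and the plan of comparing the solution with a
periodic flow in the energy norm. Our contribution is the observation that
reversibility makes the first Picard iterate such a flow, which replaces the whole
construction described above.

\section{First approximation -- the inertial oscillation}\label{sec:first}

\noindent\emph{Notations.} We fix an integer $m>5$ and put $n:=m-3\ge3$. We write
$\langle f,g\rangle_k:=\sum_{|\alpha|\le k}\int_{\T^2}\partial^\alpha f\cdot\partial^\alpha g$,
with norm $\|\cdot\|_k$, and $|\cdot|_\infty$ for the $L^\infty$ norm. Unless stated
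otherwise, $C$ denotes constants that depend only on $m$ and the torus. Since
\eqref{CTbound} says nothing for $\delta\ge1$, we assume throughout that
\begin{equation}\label{scales}
\sigma\le1,\quad\delta<1,\qquad\text{so that}\qquad\tau\le\tau/\sigma\le\delta<1 .
\end{equation}

In the unknown $\U:=(p,\vu)$, and for $1+\frac12\sigma p>0$, the system \eqref{RSW}
becomes
\begin{equation}\label{sym}
\pt\U=\frac1\tau K\U+F(\U),\qquad F(\U):=-\frac1\sigma L\U-B(\U,\U),
\end{equation}
where
\[
K\U:=(0,J\vu),\qquad L\U:=(\nc\vu,\nabla p),\qquad B(\U,\V):=\vu\cn\V+\tfrac12\,p\,L\V .
\]
The operators $K$ and $L$ are skew-symmetric for every $\langle\cdot,\cdot\rangle_k$.
The map $B$ is bilinear, and $B(\U,\cdot)$ is a first order operator with symmetric
coefficient matrices. We measure the data $\U_0=(p_0,\vu_0)$ by
\[
M:=\|\U_0\|_m,\qquad\Lambda:=1+|\U_0|_\infty .
\]

We use three textbook facts; see \cite{Ka75}, \cite[Ch.~2]{Ma84} and
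\cite[Chs.~13, 16]{Ta11}.

\smallskip
\noindent\emph{Local existence.} For $\U_0\in H^m$, the system \eqref{sym} has a unique
maximal solution $\U\in C([0,T^*);H^m)\cap C^1([0,T^*);H^{m-1})$. If $T^*<\infty$, then
$|\U|_\infty+|\nabla\U|_\infty$, and hence $\|\U\|_n$, is unbounded on $[0,T^*)$.

\smallskip
\noindent\emph{The Gagliardo--Nirenberg product inequality.} If $f_1,\dots,f_j$, $j\le m$,
are components of $f\in H^m$, then
\begin{equation}\label{GN}
\|\partial^{\alpha_1}f_1\cdots\partial^{\alpha_j}f_j\|_0\le C|f|_\infty^{j-1}\|f\|_m,
\qquad|\alpha_1|+\dots+|\alpha_j|\le m .
\end{equation}

\noindent\emph{The energy inequalities.} For $3\le k\le m-1$ we have
$|\nabla\U|_\infty\le C\|\U\|_k$ and
\begin{subequations}\label{B}
\begin{align}
\|B(\U,\V)\|_k&\le C\|\U\|_k\|\V\|_{k+1},\label{B1}\\
|\langle B(\U,\V),\V\rangle_k|&\le
C\big(|\nabla\U|_\infty\|\V\|_k+|\nabla\V|_\infty\|\U\|_k\big)\|\V\|_k .\label{B2}
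\end{align}
\end{subequations}
The first holds because $H^k$ is an algebra. The second is integration by parts combined
with Moser's commutator estimate.

\smallskip
Dropping $F$ from \eqref{sym} leaves the inertial oscillation
\[
\U_1(t):=Q(t)\U_0=(p_0,e^{tJ/\tau}\vu_0),\qquad Q(t):=e^{tK/\tau}.
\]
The matrices $Q(t)$ are orthogonal and $2\pi\tau$-periodic. They are tied to $F$ by the
following symmetry.

\begin{lemma}\label{lem:half}
Let $\Sigma(p,\vu):=(p,-\vu)$. Then $Q(\pm\pi\tau)=\Sigma$ and
$F(\Sigma\U)=-\Sigma F(\U)$.
\end{lemma}

\begin{proof}
We have $e^{\pm\pi J}=-I$. In
\[
-F(\U)=\Big(\vu\cn p+\big(\tfrac1\sigma+\tfrac p2\big)\nc\vu,\ \
\vu\cn\vu+\big(\tfrac1\sigma+\tfrac p2\big)\nabla p\Big)
\]
the first entry is odd in $\vu$ and the second is even.
\end{proof}

\section{Second approximation -- the Picard iterate}\label{sec:second}

We insert $\U_1$ into Duhamel's formula for \eqref{sym} and define
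$\U_2=(p_2,\vu_2)$ by
\begin{equation}\label{U2}
\U_2:=\U_1+\W,\qquad\W(t):=\int_0^tQ(t-s)F(\U_1(s))\,ds .
\end{equation}
Then $\U_2\in C^1(\R;H^{m-1})$, $\U_2(0)=\U_0$, and
\begin{equation}\label{U2eq}
\pt\U_2=\frac1\tau K\U_2+F(\U_2)-\bR,\qquad\bR:=F(\U_2)-F(\U_1).
\end{equation}

\begin{lemma}\label{lem:per}
$\U_2$ is $2\pi\tau$-periodic in time.
\end{lemma}

\begin{proof}
Write $\W(t)=Q(t)\int_0^tg(s)\,ds$ with $g(s):=Q(-s)F(Q(s)\U_0)$. By Lemma
\ref{lem:half},
\[
g(s+\pi\tau)=Q(-s)\,\Sigma F(\Sigma Q(s)\U_0)=-g(s).
\]
Hence the integral of $g$ over any interval of length $2\pi\tau$ vanishes.
\end{proof}

\begin{lemma}\label{lem:res}
For all $t$,
\[
\|\W\|_{m-1}\le C\Lambda M\frac\tau\sigma,\qquad
\|\U_2\|_{m-1}\le C\Lambda M,\qquad
\|\bR\|_{m-3}\le C\Lambda^3M\delta .
\]
\end{lemma}

\begin{proof}
By periodicity we may take $0\le t\le2\pi\tau$. Then \eqref{U2} gives
$\W=\frac\tau\sigma\bP$, where each component of $\bP$ is a linear combination of terms
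$\partial_jf$ and $f'\partial_jf$, with $f,f'$ components of $\U_0$. The coefficients do
not depend on $x$, and since $\sigma\le1$ they are bounded by an absolute constant. The
first two bounds follow from \eqref{GN} and \eqref{scales}. Next,
\[
\bR=-\delta\big[L\bP+\sigma B(\U_1,\bP)+\sigma B(\bP,\U_1)+\tau B(\bP,\bP)\big].
\]
Here $\sigma,\tau\le1$, and every monomial in the bracket has between one and four
factors, carrying at most three derivatives in total. We differentiate up to $m-3$ more
times and apply \eqref{GN}.
\end{proof}

\section{Long time existence near the periodic flow}\label{sec:long}

\subsection{The shallow-water equations}

It remains to compare $\U$ with $\U_2$.

\begin{theorem}\label{thm:main}
Consider the RSW equations \eqref{RSW} on $\T^2$ with data $(h_0,\vu_0)\in H^m$, $m>5$,
such that $\alpha_0:=\min(1+\sigma h_0)>0$. Let $\sigma\le1$ and
$\delta=\tau/\sigma^2<1$. There is a constant
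\[
C_0=\widehat C_0\big(m,\alpha_0,|h_0|_\infty,|\nabla\vu_0|_\infty\big)\cdot\|(h_0,\vu_0)\|_m
\]
such that the solution exists in $H^m$, with $1+\sigma h>0$, up to the time
\[
t_\delta:=C_0^{-1}\ln(\delta^{-1}).
\]
Moreover, there is a $2\pi\tau$-periodic flow $(h_2,\vu_2)\in C(\R;H^{m-1})$, with the
same initial data and with $1+\sigma h_2>0$, such that for $0\le t<t_\delta$,
\begin{equation}\label{main}
\|p(t)-p_2(t)\|_{m-3}+\|\vu(t)-\vu_2(t)\|_{m-3}
\le\delta\,(e^{C_0t}-1)\le\frac{e^{C_0t}\delta}{1-e^{C_0t}\delta}.
\end{equation}
Here $1+\frac12\sigma p=\sqrt{1+\sigma h}$ and
$1+\frac12\sigma p_2=\sqrt{1+\sigma h_2}$.
\end{theorem}

\begin{proof}
We may assume $M>0$. Let $\U$ be the maximal solution of \eqref{sym}. By Lemma
\ref{lem:res} we can fix $\kappa=\kappa(m)$ so large that
$\|\U_2\|_{m-1}\le(\kappa-1)\Lambda M$. We also take $\kappa$ at least as large as the
constant $\kappa_0$ of Proposition \ref{prop:small}.

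\smallskip
\emph{Step 1. The error estimate.} Suppose that on an interval $[0,T]$,
\begin{equation}\label{boot}
\|\U(t)\|_n\le\kappa\Lambda M .
\end{equation}
By \eqref{sym} and \eqref{U2eq}, the error $\E:=\U-\U_2$ vanishes at $t=0$ and satisfies
\[
\pt\E=\frac1\tau K\E-\frac1\sigma L\E-B(\U,\E)-B(\E,\U_2)+\bR .
\]
Take the $H^n$ inner product with $\E$. The two large terms are skew-symmetric and drop
out, so \eqref{B} gives
\[
\frac12\frac{d}{dt}\|\E\|_n^2\le
C\big(\|\U\|_n+\|\U_2\|_{n+1}\big)\|\E\|_n^2+\|\bR\|_n\|\E\|_n .
\]
By \eqref{boot} and Lemma \ref{lem:res}, the right-hand side is at most
$C_1(\|\E\|_n+\delta)\|\E\|_n$, where $C_1:=C\Lambda^3M$. Gronwall's inequality yields
\begin{equation}\label{err}
\|\E(t)\|_n\le\delta\,(e^{C_1t}-1),\qquad0\le t\le T .
\end{equation}

\emph{Step 2. Continuation.} We claim that $\U$ exists and satisfies \eqref{boot} for as
long as $\delta e^{C_1t}\le1$. Let $M\ge1$. At such times \eqref{err} gives
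$\|\E\|_n<1\le\Lambda M$, and therefore $\|\U\|_n<\kappa\Lambda M$. Thus \eqref{boot}
implies its own strict form, and the claim follows from continuity and the local
existence theorem. For $M<1$ the claim follows from Proposition \ref{prop:small} and
\eqref{scales}, once the constant $C$ in $C_1$ is large enough.\footnote{Steps 1 and 2
use $M$ only as an upper bound for $\|\U_0\|_m$. A reader content with $\max\{M,1\}$ in
place of $M$ can therefore skip Proposition \ref{prop:small}.}

By convexity,
\begin{equation}\label{convex}
\ell\,(e^s-1)\le e^{\ell s}-1\qquad(\ell\ge1,\ s\ge0).
\end{equation}
Hence \eqref{err} implies \eqref{main} for every $C_0\ge2C_1$. By Proposition
\ref{prop:pos}, if $C_0\ge C(m,\alpha_0)C_1$ then $p$ and $p_2$ are the normalized forms
of the heights $h:=p+\frac\sigma4p^2$ and $h_2:=p_2+\frac\sigma4p_2^2$, both with
positive depth. In particular $(h,\vu)$ solves \eqref{RSW}.

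\smallskip
\emph{Step 3. The form of the constant.} We have $p_0=\Phi(h_0)$, where
$\Phi(h):=\frac2\sigma(\sqrt{1+\sigma h}-1)$. On the range of $h_0$,
$|\Phi(h)|\le2|h|$ and $|\Phi^{(j)}(h)|\le C\alpha_0^{1/2-j}$ for $1\le j\le m$. The
chain rule and \eqref{GN} give
\[
\Lambda\le1+2|h_0|_\infty+|\vu_0|_\infty,\qquad
M\le C(m,\alpha_0)(1+|h_0|_\infty)^{m-1}\|(h_0,\vu_0)\|_m .
\]
If $\vu_0$ has mean zero, then $|\vu_0|_\infty\le C|\nabla\vu_0|_\infty$, and $C_0$ can
be chosen as stated.

A nonzero mean $\bar\vu$ is removed by the usual change of frame. The functions
$\vv(t):=e^{tJ/\tau}\bar\vu$ and $\xi(t):=\int_0^t\vv$ are $2\pi\tau$-periodic. The map
\[
(h,\vu)(t,x)\ \longmapsto\ \big(h(t,x-\xi(t)),\ \vu(t,x-\xi(t))+\vv(t)\big)
\]
takes the solution with data $(h_0,\vu_0-\bar\vu)$ to the solution with data
$(h_0,\vu_0)$. Applied to $(h_2,\vu_2)$ as well, it preserves periodicity and the
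left-hand side of \eqref{main}. Since $\|\vu_0-\bar\vu\|_m\le\|\vu_0\|_m$, the proof is
complete.
\end{proof}

\begin{remark}
The identity $h-h_2=(p-p_2)\big(1+\frac\sigma4(p+p_2)\big)$ and the bound \eqref{boot}
turn \eqref{main} into an estimate for the height itself,
$\|h-h_2\|_{m-3}\le C(1+\Lambda M)\,\delta\,(e^{C_0t}-1)$.
\end{remark}

\subsection{Isentropic and ideal gases}\label{sec:gas}

This subsection is not needed for Theorem \ref{thm:main}. The two Euler systems of
\cite[\S\S4.2--4.3]{CT08} both have the form
\begin{subequations}\label{gas}
\begin{align}
\pt p+\vu\cn p+a\Big(\frac1\sigma+p\Big)\nc\vu&=0,\\
\pt\vu+\vu\cn\vu+b\Big(\frac1\sigma+p\Big)e^{\sigma S}\nabla p&=\frac1\tau J\vu,\\
\pt S+\vu\cn S&=0,
\end{align}
\end{subequations}
with constants $a,b>0$. The ideal gas has $a=b=\frac{\gamma-1}2$. The isentropic gas, in
the variable $1+\sigma p=(1+\sigma\rho)^{(\gamma-1)/2}$, has $a=\frac{\gamma-1}2$, $b=2$
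and $S\equiv0$. Now $\U:=(p,\vu,S)$. As in \cite{CT08}, constants may depend in any way
on the $H^m$ norm of the data.

\begin{theorem}
Let $\|\U_0\|_m\le M$, $m>5$, and assume \eqref{scales}. There are a constant
$C_0=C_0(m,a,b,M)$ and a $2\pi\tau$-periodic $\U_2$ such that the solution of
\eqref{gas} exists in $H^m$ for $0\le t\le C_0^{-1}\ln(\delta^{-1})$ and satisfies
$\|\U(t)-\U_2(t)\|_{m-3}\le\delta\,(e^{C_0t}-1)$ there.
\end{theorem}

\begin{proof}
In this proof $C$ depends on $m,a,b,M$. Write \eqref{gas} as
$\pt\U=\frac1\tau K\U+F(\U)$, where $K\U=(0,J\vu,0)$ and
\[
F(\U)=-\sum_jA_j(\U)\partial_j\U,\qquad A_j(\U)=\sigma^{-1}L_j+N_j(\U).
\]
The matrices $L_j$ are constant. The $N_j$ and their derivatives are bounded on bounded
sets uniformly in $\sigma\le1$, because this is true of $(e^{\sigma S}-1)/\sigma$. By
Moser's composition estimate, they define uniformly Lipschitz maps on bounded subsets of
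$H^k$, $k\ge2$.

Lemma \ref{lem:half} holds with $\Sigma\U=(p,-\vu,S)$, so \eqref{U2} again defines a
periodic $\U_2$. Integrating over at most one period gives
$\|\W\|_{m-1}\le C\tau/\sigma$, and hence
$\|\bR\|_n\le C\sigma^{-1}\|\W\|_{n+1}\le C\delta$. Let $\E:=\U-\U_2$. While
$\|\E\|_n\le1$, we have for $|\alpha|\le n$
\[
\Big(\pt+\sum_jA_j(\U)\partial_j-\frac1\tau K\Big)\partial^\alpha\E=f_\alpha,
\qquad\|f_\alpha\|_0\le C(\|\E\|_n+\delta),
\]
since the $L_j$ cancel in $A_j(\U)-A_j(\U_2)$ and in the commutators.

Put $A_0:=\operatorname{diag}(\frac bae^{\sigma S},1,1,1)$. The matrices $A_0A_j$ are
symmetric, so the local existence theorem applies, and $A_0K=K$ is skew-symmetric. Both
$\pt A_0$ and $\partial_j(A_0A_j)$ are bounded by $C$, because $\pt S=-\vu\cn S$ and
$\sigma^{-1}\nabla e^{\sigma S}=e^{\sigma S}\nabla S$. Gronwall's inequality for
$\sum_{|\alpha|\le n}\int A_0\partial^\alpha\E\cdot\partial^\alpha\E$ and \eqref{convex}
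give $\|\E\|_n\le C\delta(e^{Ct}-1)\le\delta(e^{C_0t}-1)$. This is less than $1$ on the
stated interval, and we conclude by continuity.
\end{proof}

\section{Appendix. Small data and positive depth}

We return to \eqref{sym}. The first proposition applies Lemma \ref{lem:half} to the rate
of growth of the Sobolev norm.

\begin{proposition}\label{prop:small}
There are constants $\kappa_0$ and $C'$, depending only on $m$, such that if
$0<M\le1/\sigma$, then $\U$ exists and satisfies $\|\U(t)\|_n\le\kappa_0M$ for as long
as $\frac\tau\sigma e^{C'Mt}\le1$.
\end{proposition}

\begin{proof}
Suppose that $\|\U\|_n\le\kappa_0M$ on $[0,T]$. The constants $C$ and $C_*$ below do not
depend on $\kappa_0$. By \eqref{B2} with $k=m-1$, we have $\|\U\|_{m-1}\le\lambda M$ on
$[0,T]$, where $\lambda:=e^{C\kappa_0MT}$. Since $M\le1/\sigma$, it follows that
$\|F(\U)\|_{m-2}\le C\lambda^2M/\sigma$. Duhamel's formula over half a period then gives
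\[
\|\U(t+\pi\tau)-\Sigma\U(t)\|_{m-2}\le C\frac\tau\sigma\lambda^2M,
\qquad0\le t\le T-\pi\tau .
\]
Now
\[
\frac d{dt}\|\U\|_n^2=\Theta(\U),\qquad
\Theta(\U):=2\langle F(\U),\U\rangle_n=-2\langle B(\U,\U),\U\rangle_n .
\]
By \eqref{B1}, $\Theta$ is a bounded cubic form on $H^{m-2}$. By Lemma \ref{lem:half},
$\Theta(\Sigma\U)=-\Theta(\U)$. Therefore
\[
\big|\Theta(\U(t))+\Theta(\U(t+\pi\tau))\big|\le C\frac\tau\sigma\lambda^4M^3 .
\]
Split $[0,T]$ into whole periods and a remainder shorter than $2\pi\tau$. Using the last
bound on the periods and $|\Theta(\U)|\le C\lambda^3M^3$ on the remainder, we find
\[
\|\U(T)\|_n^2\le M^2+CT\frac\tau\sigma\lambda^4M^3+C\tau\lambda^3M^3
\le M^2\Big(1+C_*\frac\tau\sigma\lambda^4(1+MT)\Big).
\]
Choose $\kappa_0:=\sqrt{2+C_*}$, and then $C'$ so that $\lambda^4(1+MT)\le e^{C'MT}$. If
$\frac\tau\sigma e^{C'MT}\le1$, we obtain $\|\U(T)\|_n<\kappa_0M$. Continuity and the
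local existence theorem finish the proof.
\end{proof}

The second proposition concerns $c:=1+\frac12\sigma p$ and $c_2:=1+\frac12\sigma p_2$,
whose squares are the depths $1+\sigma h$ and $1+\sigma h_2$.

\begin{proposition}\label{prop:pos}
Suppose that \eqref{boot} and \eqref{err} hold on $[0,t_\delta]$, where
$t_\delta=C_0^{-1}\ln(\delta^{-1})$. If $C_0\ge C(m,\alpha_0)C_1$, then $c$ and $c_2$
are positive on $[0,t_\delta]$. Moreover, $\U_2$ can be taken periodic with $c_2>0$ at
all times, without changing it on $[0,t_\delta]$.
\end{proposition}

\begin{proof}
We have $(\pt+\vu\cn)c=-\frac12c\,\nc\vu$. By \eqref{boot}, $|\nc\vu|_\infty\le C_1$,
provided the constant in $C_1$ was chosen large enough. Hence
$c\ge\sqrt{\alpha_0}\,e^{-C_1t}$. By \eqref{err}, $|c-c_2|\le C\delta(e^{C_1t}-1)$. If
$C_0\ge2\ell C_1$ with $\ell\ge1$, then \eqref{convex} gives
\[
e^{C_1t}c_2\ge\sqrt{\alpha_0}-C\delta\,(e^{2C_1t}-1)
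\ge\sqrt{\alpha_0}-\frac C\ell\,\delta\,(e^{C_0t}-1)\ge\sqrt{\alpha_0}-\frac C\ell .
\]
This is positive for $\ell>C/\sqrt{\alpha_0}$.

If $t_\delta\ge2\pi\tau$, then $c_2>0$ at all times by periodicity. Otherwise $c_2>0$ on
a neighborhood $I$ of $[0,t_\delta]$, and we replace $\U_2(t)$ by $\U_2(\phi(t))$, where
$\phi:\R\to I$ is smooth, $2\pi\tau$-periodic, and equal to $t$ on $[0,t_\delta]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIT11} A. V. Babin, A. A. Ilyin and E. S. Titi,
\emph{On the regularization mechanism for the periodic Korteweg--de Vries equation},
Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{BM61} N. N. Bogoliubov and Y. A. Mitropolsky,
\emph{Asymptotic Methods in the Theory of Non-Linear Oscillations},
Gordon and Breach, 1961.

\bibitem{CJS18} B. Cheng, Q. Ju and S. Schochet,
\emph{Three-scale singular limits of evolutionary PDEs},
Arch. Ration. Mech. Anal. 229 (2018), 601--625.

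\bibitem{CT08} B. Cheng and E. Tadmor,
\emph{Long-time existence of smooth solutions for the rapidly rotating shallow-water and
Euler equations}, SIAM J. Math. Anal. 39 (2008), 1668--1685. Numbering refers to
arXiv:0706.0758.

\bibitem{CX11} B. Cheng and C. Xie,
\emph{On the classical solutions of two dimensional inviscid rotating shallow water
system}, J. Differential Equations 250 (2011), 690--709.

\bibitem{DDM26} V. Duch\^ene, A. Duran and K. Msheik,
\emph{Three-scale singular limits with applications to rapidly rotating fluids and the
hyperbolization of dispersive systems}, arXiv:2606.01913 (2026).

\bibitem{EM96} P. F. Embid and A. J. Majda,
\emph{Averaging over fast gravity waves for geophysical flows with arbitrary potential
vorticity}, Comm. Partial Differential Equations 21 (1996), 619--658.

\bibitem{Ga98} I. Gallagher,
\emph{Asymptotic of the solutions of hyperbolic equations with a skew-symmetric
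perturbation}, J. Differential Equations 150 (1998), 363--384.

\bibitem{HI13} J. K. Hunter and M. Ifrim,
\emph{A quasi-linear Schr\"odinger equation for large amplitude inertial oscillations in
a rotating shallow fluid}, IMA J. Appl. Math. (2013), doi:10.1093/imamat/hxt022.

\bibitem{Ka75} T. Kato,
\emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems},
Arch. Ration. Mech. Anal. 58 (1975), 181--205.

\bibitem{LT04} H. Liu and E. Tadmor,
\emph{Rotation prevents finite-time breakdown}, Phys. D 188 (2004), 262--276.

\bibitem{Ma84} A. Majda,
\emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space
Variables}, Springer, 1984.

\bibitem{Sc94} S. Schochet,
\emph{Fast singular limits of hyperbolic PDEs},
J. Differential Equations 114 (1994), 476--512.

\bibitem{Ta11} M. E. Taylor,
\emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

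\bibitem{YB97} W. R. Young and M. Ben Jelloul,
\emph{Propagation of near-inertial oscillations through a geostrophic flow},
J. Marine Res. 55 (1997), 735--766.

\end{thebibliography}

\end{document}
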